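\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathsf E}
\newcommand{\fu}{\mathfrak u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the random Chowla conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function and let $P\in\Z[x]$ have at least two distinct complex roots. We give a short proof of the theorem of Klurman, Shkredov and Xu that $N^{-1/2}\sum_{n\le N}f(P(n))$ converges in distribution to a standard complex Gaussian. The proof uses two elementary gap principles and the divisor bound. It needs no martingales, no Bombieri--Pila theorem and no quoted estimate for polynomial congruences. The same count also gives their theorem on large fluctuations, in a stronger form.
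\end{abstract}
\maketitle

\section{Introduction}
A Steinhaus random multiplicative function is the completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. We set $f(0)=0$ and $f(-n)=f(n)$. This note concerns the sums
\[
S(N):=\sum_{n\le N}f(P(n)),\qquad P\in\Z[x],
\]
which are random analogues of the sums of the Liouville function in Chowla's conjecture.

\subsection{Distribution results.}
For $P(x)=x$, Harper \cite{Harper} proved that $S(N)/\sqrt N$ tends to zero in probability. Najnudel \cite{Naj} conjectured a Gaussian limit for $P(x)=x(x+1)$, and Klurman, Shkredov and Xu \cite[Theorem 1.1]{KSX} settled the question for general $P$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Klurman--Shkredov--Xu]\label{thm:CLT}
Suppose that $P\in\Z[x]$ has degree $d\ge2$ and cannot be written as $w(x+c)^d$ with $w\in\Z$ and $c\in\Q$. Then $S(N)/\sqrt N$ converges in distribution to the standard complex Gaussian $\mathcal{CN}(0,1)$ as $N\to\infty$.
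\end{theorem}

The proof in \cite{KSX} reduces the theorem to a fourth moment by McLeish's martingale central limit theorem \cite{McLeish}. That moment is estimated by the Bombieri--Pila theorem \cite{BP} and a study of the lines on the variety $P(x_1)P(x_2)=P(y_1)P(y_2)$. Soundararajan and Xu \cite{SX} made the martingale step into a general criterion.

The work closest to ours is that of Wang and Xu \cite{WX}. They evaluated $\E|S(N)|^{2k}$ for every $k$, using the Bombieri--Pila theorem and Huxley's bound for polynomial congruences \cite{Huxley}. They also record Shala's observation that the remaining moments are handled by the divisor bound. Together these give the shortest earlier proof of Theorem~\ref{thm:CLT} that we know. For the Rademacher model see \cite{CS,BWX}, and the proof by moments of Pylaiev \cite{Pyl}, which rests on the same two inputs as \cite{WX}.

\subsection{Large fluctuations.}
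Our estimate is uniform in the order of the moment, so it also yields the second result of \cite{KSX}.

\begin{corollary}\label{cor:large}
For $P$ as in Theorem~\ref{thm:CLT}, almost surely
\[
\limsup_{x\to\infty}\frac{|S(x)|}{\sqrt{x\log\log x}}>0.
\]
\end{corollary}

This was proved in \cite{KSX} when $P$ does not split into linear factors over $\Q$. Shala \cite{Shala} removed that restriction, and proved a matching upper bound, using a quantitative martingale central limit theorem. We deduce the corollary from a local statement which contains \cite[Theorem 1.3]{KSX}.

\begin{theorem}\label{thm:large}
There is an absolute constant $c>0$ such that, for $P$ as in Theorem~\ref{thm:CLT} and all large $X$, the inequality
\[
\max_{X\le x\le X^2}\frac{|S(x)|}{\sqrt x}\ge c\sqrt{\log\log X}
\]
holds with probability $1-O_P((\log X)^{-1/10})$.
\end{theorem}

\subsection{Outline of the proofs.}
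If an integer polynomial has only one complex root, that root is rational. So the hypothesis says that $P$ has two distinct roots. Replacing $P$ by $-P$ if necessary, we write
\[
P(x)=a(x-\alpha_1)\cdots(x-\alpha_d),\qquad a>0,\quad \alpha_1\ne\alpha_2.
\]
Implied constants depend only on $P$, and $N$ is large in terms of $P$. Put
\[
L:=\exp(\sqrt{\log N}),\qquad I:=\Z\cap(N/L,N],\qquad \delta:=\frac1{3d}.
\]
On $I$ the polynomial $P$ is strictly increasing and exceeds $1$, and $P(x)=N^{d+o(1)}$ uniformly.

The moments of our sums count solutions of
\begin{equation}\label{eq:main}
P(x_1)\cdots P(x_k)=P(y_1)\cdots P(y_l).
\end{equation}
Call a solution \emph{trivial} if $k=l$ and the $y_j$ are a permutation of the $x_i$. Let $\EE_{k,l}(B)$ be the number of nontrivial solutions with all variables in $B$, and let $\tau$ be the divisor function.

\begin{proposition}\label{prop:energy}
There is a set $A\subseteq I$ with $|I\setminus A|\ll LN^{2/3}$ that has the following property. If $B\subseteq A$, $D\ge2$ and $\tau(P(x))\le D$ for all $x\in B$, then
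\[
\EE_{k,l}(B)\le D^{O(kl)}N^{l-\delta}\qquad\text{for all }k,l\ge0.
\]
\end{proposition}

From Wang and Xu \cite{WX} we take the plan of distributing the factors of $P(x_1)$ among the $P(y_j)$, and of controlling very large common divisors through the curves $P(y)=rP(x)$. Three changes make the argument short and self-contained.
\begin{enumerate}
\item Each of these curves is so close to its asymptote that any three nearby integer points on it are collinear. This replaces the Bombieri--Pila theorem, and gives $N^{o(1)}$ points in $I^2$ in place of $N^{1/2+o(1)}$.
\item A one-line identity in $\alpha_1,\alpha_2$ shows that the solutions of $u\mid P(y)$ fall into a few well-spaced classes. This replaces Huxley's theorem, and repeated roots need no separate treatment.
\item We delete the few integers responsible for very large common divisors before taking moments. The number of choices for each $y_j$ is then bounded by a pure power of its share of $P(x_1)$. These bounds multiply, so no cases arise from the sizes of the shares.
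\end{enumerate}
The use of lattice triangles of small area in (1) goes back to Jarn\'ik \cite{Jarnik}. Deleting a sparse set to improve a moment is a familiar device, used for random multiplicative functions in \cite{SX}. Because of the deletion we do not recover the moment asymptotics of \cite{KSX,WX} for the complete sum, which the theorems above do not need.

\subsection{Organization of the paper.}
Section~\ref{sec:CLT} deduces Theorem~\ref{thm:CLT} from Proposition~\ref{prop:energy}, and Section~\ref{sec:energy} proves the proposition. Section~\ref{sec:large} treats large fluctuations and plays no part in the proof of Theorem~\ref{thm:CLT}.

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:CLT}
For a finite set $B$ of integers, let $T(B):=\sum_{x\in B}f(P(x))$. We have $\E f(m)\overline{f(n)}=\mathbf 1_{m=n}$ for $m,n\ge1$. Since $|P|$ takes each value at most $2d$ times,
\begin{equation}\label{eq:L2}
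\E|T(B)|^2\le2d|B|.
\end{equation}
For $B\subseteq I$, the moment $\E\,T(B)^k\overline{T(B)}{}^{\,l}$ is the number of solutions of \eqref{eq:main} in $B$. When $k=l\le|B|$,
\begin{equation}\label{eq:trivial}
k!\,(|B|-k)^k\le\#\{\text{trivial solutions in }B\}\le k!\,|B|^k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CLT} assuming Proposition~\ref{prop:energy}]
We have $|A|=N-o(N)$, so \eqref{eq:L2} gives $\E|S(N)-T(A)|^2=o(N)$. It therefore suffices to treat $Z_N:=T(A)/\sqrt N$.

Fix $k\ge l\ge0$. By the divisor bound we may apply the proposition with $B=A$ and $D=N^{o(1)}$. This gives $\EE_{k,l}(A)\le N^{l-\delta+o(1)}=o(N^{(k+l)/2})$. Adding the trivial solutions by \eqref{eq:trivial}, we obtain
\[
\E\,Z_N^k\overline{Z_N}{}^{\,l}\longrightarrow k!\,\mathbf 1_{k=l}.
\]
Conjugation gives the same for $k<l$. The limits are the mixed moments of $\mathcal{CN}(0,1)$. A Gaussian law is determined by its moments, so the method of moments completes the proof.
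\end{proof}

\begin{remark}
Intersecting $A$ with the primes and normalizing by $\sqrt{\pi(N)}$ gives, in the same way, the central limit theorem for $\sum_{p\le N}f(P(p))$ mentioned in \cite{KSX}.
\end{remark}

\section{Gap principles and paucity}\label{sec:energy}
The two distinct roots of $P$ are used once in each of the following lemmas. The last step of the first proof, that the curve contains no line, is as in \cite[Lemma 2.5]{WX}.

\begin{lemma}\label{lem:ratio}
Uniformly for $0<r<1$, the equation $P(y)=rP(x)$ has $O(L)$ solutions $(x,y)\in I^2$.
\end{lemma}

\begin{proof}
For large $t$ we have $(P(t)/a)^{1/d}=t+\gamma+O(1/t)$, where $\gamma$ depends only on $P$. Hence, with $\theta:=r^{1/d}<1$, every solution satisfies
\begin{equation}\label{eq:strip}
y=\theta x+(\theta-1)\gamma+O(L/N).
\end{equation}
Cover $I$ by $O(L)$ intervals of length $\eta N/L$, where $\eta=\eta(P)>0$ is small. Take three solutions $(x_i,y_i)$ with the $x_i$ in one interval, and substitute \eqref{eq:strip} into the integer
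\[
(x_2-x_1)(y_3-y_1)-(x_3-x_1)(y_2-y_1).
\]
The main terms cancel and leave $O(\eta)$, so this integer is zero. Thus the solutions over any one interval are collinear.

Suppose there are more than $d$ of them. Their $x$-coordinates are distinct, because $P$ is injective on $I$. So their line has an equation $y=\lambda x+\mu$, and $P(\lambda t+\mu)=rP(t)$ identically in $t$. The leading coefficients give $\lambda^d=r$, so $0<|\lambda|<1$. Now $t\mapsto\lambda t+\mu$ permutes the set of roots of $P$ and multiplies its diameter by $|\lambda|$. This is impossible, since the diameter is positive. Each interval therefore contributes at most $d$ solutions.
\end{proof}

The next bound is a weak form of \cite[Proposition 2.2]{WX}, which is deduced there from Huxley's theorem. We prove it directly.

\begin{lemma}\label{lem:divisor}
For every integer $u\ge1$,
\[
\#\{y\in I:\ u\mid P(y)\}\ll\tau(u)^{O(1)}\bigl(1+Nu^{-1/(d-1)}\bigr).
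\]
\end{lemma}

\begin{proof}
We work in the ring of integers of the splitting field of $P$, which contains each $a\alpha_i$. To each $y$ with $u\mid P(y)$ attach the ideals
\[
\fu_i:=\bigl(u,\ a(y-\alpha_i)\bigr),\qquad 1\le i\le d.
\]
Each of them divides $(u)$, and $\fu_1\cdots\fu_d\subseteq(u,a^{d-1}P(y))=(u)$. A rational prime is a product of at most $d!$ prime ideals, so $(u)$ has at most $\tau(u)^{d!}$ ideal divisors. Hence at most $\tau(u)^{O(1)}$ tuples $(\fu_1,\dots,\fu_d)$ occur.

Suppose that $y\ne z$ have the same tuple. Then $a(y-z)\in\fu_i$ for every $i$, and the identity
\[
(y-\alpha_1)(z-\alpha_2)-(z-\alpha_1)(y-\alpha_2)=(\alpha_1-\alpha_2)(y-z)
\]
shows that $a^2(\alpha_1-\alpha_2)(y-z)\in\fu_1\fu_2$. Therefore
\[
0\ne a^d(\alpha_1-\alpha_2)(y-z)^{d-1}\in\fu_1\cdots\fu_d\subseteq(u).
\]
Taking norms gives $|y-z|\gg u^{1/(d-1)}$. So each tuple belongs to $O(1+Nu^{-1/(d-1)})$ integers $y\in I$.
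\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
\emph{Choice of $A$.}
Suppose that $y<x$ lie in $I$ and $\gcd(P(x),P(y))>N^{d-1/3}$. Then $P(y)/P(x)$ is a fraction in $(0,1)$ with denominator $O(N^{1/3})$. There are $O(N^{2/3})$ such fractions, so by Lemma~\ref{lem:ratio} there are $O(LN^{2/3})$ such pairs. Delete their members from $I$ and call the remaining set $A$.

Put $\sigma:=1/(d-1/3)$, so that $d\sigma=1+1/(3d-1)>1+\delta$. For distinct $x,y\in A$ we then have
\begin{equation}\label{eq:gcd}
\gcd(P(x),P(y))^\sigma\le N,\qquad P(x)^\sigma\ge N^{1+\delta}.
\end{equation}

\emph{The count.}
Since $P>1$ on $I$, we have $\EE_{k,l}(B)=0$ when $kl=0$. Let $k,l\ge1$, and consider first the solutions with $x_1\notin\{y_1,\dots,y_l\}$. By \eqref{eq:main} we can write
\[
P(x_1)=u_1\cdots u_l,\qquad u_j\mid P(y_j),
\]
with positive integers $u_j$. There are at most $ND^l$ choices for $x_1,u_1,\dots,u_l$. Fix one that arises from a solution. Then $\tau(u_j)\le D$, and $1\le Nu_j^{-\sigma}$ by \eqref{eq:gcd}. As $\sigma<1/(d-1)$, Lemma~\ref{lem:divisor} leaves at most $D^{O(1)}Nu_j^{-\sigma}$ choices for $y_j$. The number of choices for $(y_1,\dots,y_l)$ is therefore at most
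\[
\prod_{j=1}^lD^{O(1)}Nu_j^{-\sigma}=D^{O(l)}N^lP(x_1)^{-\sigma}\le D^{O(l)}N^{l-1-\delta}.
\]
Each of $x_2,\dots,x_k$ is then determined by a divisor of $P(y_1)\cdots P(y_l)$, and so has at most $D^l$ possible values. Altogether there are at most $D^{Ckl}N^{l-\delta}$ solutions of this kind, for some $C=C(P)\ge1$.

In every other nontrivial solution $x_1$ equals some $y_j$, and cancelling these two variables leaves a nontrivial solution. Hence
\[
\EE_{k,l}(B)\le D^{Ckl}N^{l-\delta}+lN\,\EE_{k-1,l-1}(B).
\]
Since $2l\le D^{C(k+l-1)}$, induction gives $\EE_{k,l}(B)\le2D^{Ckl}N^{l-\delta}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:CLT}.

\section{Large fluctuations: proofs of Corollary~\ref{cor:large} and Theorem~\ref{thm:large}}\label{sec:large}

\begin{proof}[Proof of Corollary~\ref{cor:large} assuming Theorem~\ref{thm:large}]
As $X$ runs through the integers, the probabilities of the events in the theorem tend to $1$. So almost surely infinitely many of them occur. It remains to note that $\log\log x\sim\log\log X$ for $X\le x\le X^2$.
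\end{proof}

To prove the theorem we apply Chebyshev's inequality to a high power of the sum, averaged over many scales. A second moment over scales also appears in \cite{Shala}, where it is estimated by Gaussian approximation. The same paper suggests moments of order $\log\log N$ for the upper bound. As in \cite{SX}, we first remove the values with too many prime factors.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put
\[
N:=X^2,\qquad M:=\lfloor(\log N)^{1/5}\rfloor,\qquad k:=\lfloor\tfrac14\log M\rfloor.
\]
For $1\le i\le M$ let $N_i:=N/2^i$ and $I_i:=\Z\cap(N_i,2N_i]$. These sets are disjoint, and they lie in $I$ because $2^M\le L$.

\subsection*{Step 1: removing atypical values.}
Let $\omega$ count distinct prime factors. A prime $p\le N_i$ divides $P(x)$ for $O(N_i/p)$ integers $x\in I_i$, and each such $P(x)$ has $O(1)$ prime factors above $N_i$. So $\omega(P(x))$ has mean $O(\log\log N)$ on $I_i$. With $A$ as in Proposition~\ref{prop:energy}, define
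\[
A_i:=\{x\in A\cap I_i:\ \omega(P(x))\le\sqrt{\log N}\}.
\]
By Markov's inequality,
\[
|I_i\setminus A_i|\ll LN^{2/3}+\frac{N_i\log\log N}{\sqrt{\log N}}\ll\frac{N_i}{M^2}.
\]
In particular $|A_i|\ge N_i/2\ge N/(2L)$. By \eqref{eq:L2} and a union bound, with probability $1-O(1/M)$ we have
\begin{equation}\label{eq:rest}
|T(I_i\setminus A_i)|\le\sqrt{N_i}\qquad\text{for all }i\le M.
\end{equation}
On $B:=A_1\cup\dots\cup A_M$ we have
\[
\tau(P(x))\le\Bigl(1+\frac{\log P(x)}{\log2}\Bigr)^{\omega(P(x))}\le D:=\exp\bigl((\log N)^{2/3}\bigr).
\]

\subsection*{Step 2: averaging over the scales.}
Set
\[
Y_i:=\frac{|T(A_i)|^{2k}}{k!\,|A_i|^k},\qquad W:=\frac1M\sum_{i=1}^MY_i.
\]
By \eqref{eq:trivial}, $\E Y_i\ge1-k^2/|A_i|\ge1-1/M$. Expanding $\E Y_iY_j$ gives a normalized count of solutions of \eqref{eq:main} in $B$, with $2k$ variables on each side. By Proposition~\ref{prop:energy}, and since $k\ll\log\log N$, the nontrivial solutions contribute at most
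\[
(2L/N)^{2k}\,\EE_{2k,2k}(B)\le(2L)^{2k}D^{O(k^2)}N^{-\delta}=N^{-\delta+o(1)}\le1/M.
\]
If $i\ne j$, the trivial solutions contribute at most $1$, because $A_i$ and $A_j$ are disjoint. If $i=j$, they contribute at most $(2k)!/(k!)^2\le4^k\le\sqrt M$. Consequently
\[
\E(W-1)^2=\E W^2-2\E W+1\le M^{-1/2}+3/M.
\]

\subsection*{Step 3: finding a large value.}
By Chebyshev's inequality, with probability $1-O(M^{-1/2})$ we have both $W\ge1/2$ and \eqref{eq:rest}. On this event $Y_i\ge1/2$ for some $i$. Since $k!\ge(k/e)^k$, this gives $|T(A_i)|^2\ge kN_i/(4e)$, and so
\[
|S(2N_i)-S(N_i)|=|T(I_i)|\ge\Bigl(\sqrt{k/(4e)}-1\Bigr)\sqrt{N_i}.
\]
Now $k\sim\frac1{20}\log\log X$. Hence one of the points $x=N_i$ and $x=2N_i$ satisfies $|S(x)|\ge c\sqrt{x\log\log X}$, with an absolute constant $c>0$. Both points lie in $[X,X^2]$, and $M^{-1/2}\ll(\log X)^{-1/10}$.
\end{proof}

\end{document}
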